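\documentclass[twocolumn,amsmath,amssymb,floatfix]{revtex4}
\newcommand{\Bg}{\mathcal{B}}

\begin{document}

\title{Exact mass-radius region of anisotropic strange stars with de Sitter spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kalam et al. modelled three strange star candidates by the Krori-Barua metric with a cosmological constant $\Lambda$. We remove the metric ansatz and find every mass $M$ and radius $R$ that a static anisotropic star can have, for any $\Lambda\ge0$ and bag constant $\Bg\ge0$, under a trace condition obeyed by any quark gas in the bag model. For $\Bg=0$ and $\Lambda R^2<1$, the condition $p_r+2p_t\le\rho$ gives the sharp bound $M/R<2(2-\Lambda R^2)/[3(3-\Lambda R^2)]$. This improves the Andr\'easson-B\"ohmer inequality and answers their question on its sharpness. For $\Lambda=0$, no anisotropy of the quark gas can raise $R\sqrt{8\pi\Bg}$ to $(\sqrt5-1)/2$ or $M\sqrt{8\pi\Bg}$ to $0.225$. We also give necessary and sufficient conditions for the Krori-Barua star to be causal and stable against cracking.
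\end{abstract}

\maketitle

\section{Introduction}

A positive cosmological constant $\Lambda$ is the simplest explanation of the accelerated expansion of the Universe. Vacuum energy also appears on the scale of a star, since strange matter \cite{Witten,Alcock,Haensel} is held together by the bag constant $\Bg$ \cite{Chodos}, which gravitates like a cosmological constant confined to the interior. It is natural to ask how these two constants restrict the mass $M$ and radius $R$ when the radial and transverse pressures $p_r$ and $p_t$ differ.

Kalam et al. \cite{Kalam} studied this with the metric of Krori and Barua (KB) \cite{KB}. They fitted three stars at one value of $\Lambda$ and tested the energy conditions, sound speeds and Buchdahl limit \cite{Buchdahl} on these examples. Roupas and Nashed \cite{Roupas} later found numerically the allowed compactness of KB stars for $\Lambda=0$.

Bounds that need no ansatz are also known. For $\Lambda=0$, Andr\'easson \cite{Andreasson} proved that $\rho,p_r\ge0$ and $p_r+2p_t\le\Omega\rho$ imply the sharp bound $2M/R\le1-(1+2\Omega)^{-2}$. Karageorgis and Stalker \cite{KS}, using Bondi's variables \cite{Bondi}, treated several other energy conditions. For $\Omega=1$ and $0\le\Lambda R^2\le1$, Andr\'easson and B\"ohmer \cite{AB} obtained
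\begin{equation}
\frac MR\le\frac29-\frac{\Lambda R^2}{3}+\frac29\sqrt{1+3\Lambda R^2}. \label{AB}
\end{equation}
They found that thin shells do not saturate (\ref{AB}) for $0<\Lambda R^2<1$ and left its sharpness open. The extensions to charge \cite{ABM} and to higher dimensions \cite{Wright} left it open too. Different limits with $\Lambda$ are compared in \cite{BDD}, and thin shells have recently been studied without \cite{AR} and with \cite{photon} a cosmological constant. For strange stars, the maximum mass is usually computed after a law for the anisotropy has been chosen, as in \cite{SSASS}.

In the present work we determine the exact set of pairs $(M,R)$ for all $\Lambda,\Bg\ge0$ and $0<\Omega\le2$ (Result 1). A special case is the sharp replacement of (\ref{AB}),
\begin{equation}
\frac MR<\frac{2\,(2-\Lambda R^2)}{3\,(3-\Lambda R^2)},\qquad 0\le\Lambda R^2<1. \label{main}
\end{equation}
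The right side is the value that the junction conditions give for a traceless thin shell. What we add is that no other distribution of matter exceeds it. We then derive limits on the radius and mass of strange stars (Result 2), the exact region when $p_r\ge0$ is imposed (Result 3), the exact domain of the KB model (Result 4), and an improvement of Wright's bound \cite{Wright} under the dominant energy condition (Result 5).

Our auxiliary variable $w$ comes from \cite{KS,AB,Wright}, where it is bounded by a constant. The new step is an identity which compares it with its value on a reference solution.

\section{ANISOTROPIC de-SITTER MODEL}

With $G=c=1$, the interior metric is
\begin{equation}
ds^2=-e^{\nu(r)}dt^2+e^{\lambda(r)}dr^2+r^2(d\theta^2+\sin^2\theta\,d\phi^2).
\end{equation}
We leave $\nu$ and $\lambda$ arbitrary and put
\begin{gather*}
a=e^{-\lambda/2},\qquad u=r\nu'/2,\qquad z=\Lambda r^2,\\
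x=8\pi r^2\rho,\qquad y=8\pi r^2p_r,\qquad q=8\pi r^2p_t .
\end{gather*}
A dot stands for $r\,d/dr$. Einstein's equations are equivalent to
\begin{align}
2a\dot a&=1-a^2-z-x,\label{E1}\\
a^2(1+2u)&=1+y-z,\label{E2}\\
\dot y&=2q-(x+y)u,\label{E3}
\end{align}
where (\ref{E3}) is the Tolman-Oppenheimer-Volkoff (TOV) equation. With a regular centre, (\ref{E1}) gives
\begin{equation}
a^2=1-\frac{2m}{r}-\frac z3,\qquad m=4\pi\int_0^r\rho\,s^2ds. \label{mass}
\end{equation}

By a \emph{star} we mean a solution of (\ref{E1})--(\ref{mass}) on $[0,R]$ with $a>0$, $p_r(R)=0$ and $M=m(R)>0$. We take $\rho$ and $p_t$ bounded and piecewise continuous, and $p_r$ continuous and piecewise $C^1$ for $r>0$. A subscript $R$ denotes a surface value.

The equations can also be read backwards. Continuous, piecewise $C^1$ functions $a>0$ and $y$ determine $\rho$, $\nu'$ and $p_t$, and give a solution without surface layers.

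\section{PHYSICAL ANALYSIS}

Throughout this section $\Lambda\ge0$, $\Bg\ge0$ and $\Omega>0$ are constants, and
\begin{gather*}
n=1+\Omega,\qquad k=1+2\Omega,\qquad \beta=8\pi\Bg R^2,\\
\zeta=(\Lambda+8\pi\Bg)r^2,\qquad b=\sqrt{1-\zeta/3}.
\end{gather*}

\subsection{Anisotropic Behavior}

In the bag model the quarks have density $\rho-\Bg$ and pressures $p_r+\Bg$ and $p_t+\Bg$. We call a star \emph{admissible} if
\begin{equation}
\rho\ge\Bg,\qquad p_r\ge-\Bg,\qquad \delta\ge0, \label{class}
\end{equation}
where
\begin{equation}
\delta=8\pi r^2\left[\Omega(\rho-\Bg)-p_r-2p_t-3\Bg\right].
\end{equation}
The density need not decrease outwards, and the anisotropy $\Delta=p_t-p_r$ may have either sign. Three cases are of interest.

(i) For $\Bg=0$ this is the class of \cite{Andreasson}. With $\Omega=1$ it is the class of \cite{AB}.

(ii) In a gas of free particles the pressures are non-negative and their sum is at most the energy density, whatever the masses and the momentum distribution. So every quark gas in a bag satisfies (\ref{class}) with $\Omega=1$, for which $\delta\ge0$ reads $p_r+2p_t\le\rho-4\Bg$.

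(iii) Many models impose $p_r=(\rho-4\Bg)/3\ge0$ and choose $\Delta$ separately. They are admissible when $2\Delta\le(\Omega-1)(\rho-\Bg)$.

\subsection{Matching Conditions}

Since $p_r(R)=0$, the star joins the Schwarzschild-de Sitter exterior with
\begin{equation}
e^{\nu(R)}=a_R^2=1-\frac{2M}R-\frac{\Lambda R^2}3 . \label{match}
\end{equation}
At fixed $R$, a bound on $a_R$ is thus a bound on $M$. Define
\begin{equation}
w=a(n+u)=\varphi(a)+\frac y{2a},\quad \varphi(a)=\frac{ka^2+1-z}{2a}, \label{w}
\end{equation}
where the second form of $w$ follows from (\ref{E2}). Then $w\to n$ at the centre and $w_R=\varphi(a_R)$ at the surface.

\subsection{TOV Equation}

We differentiate $2aw=ka^2+1+y-z$ and use $ka-w=a(\Omega-u)$. This gives $2a\dot w=2a\dot a(\Omega-u)+\dot y-2z$. On inserting (\ref{E1}) and (\ref{E3}), the terms in $xu$ cancel. By (\ref{E2}) the remaining terms in $u$ add up to $-2a^2u^2$. Hence
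\begin{equation}
2a\dot w=\Omega(1-a^2-z)-2(w-na)^2-2z+2q-\Omega x. \label{w1}
\end{equation}
Now $2q-\Omega x=-\delta-y-(n+2)(\zeta-z)$ and $y=2aw-ka^2-1+z$, so that
\begin{equation}
2\dot w=2kw-nka-\frac{2w^2-n+(n+2)\zeta+\delta}{a}. \label{w2}
\end{equation}

\emph{Comparison of two solutions.} Let a bar denote a reference solution with a regular centre, the same $\Lambda,\Bg,\Omega$, and $\bar\delta=0$. Its pressure need not vanish at $R$. Put
\begin{gather*}
V=w-\bar w,\qquad h=\frac{w+\bar w}{a}-k,\\
E=2\bar w^2-n+(n+2)\zeta-nk\bar a^2 .
\end{gather*}
Subtracting the two copies of (\ref{w2}) gives
\[
2\dot V=-2hV+(\bar a-a)\left[nk-\frac{nk\bar a^2+E}{a\bar a}\right]-\frac\delta a .
\]
This is the identity
\begin{gather}
\dot V+hV=-f,\label{key}\\
f=\frac1{2a}\left[\delta+nk(\bar a-a)^2+\frac{E(\bar a-a)}{\bar a}\right].\label{f}
\end{gather}
At the centre $V\to0$ and $h\to1$. We integrate (\ref{key}) from $r_0$ and let $r_0\to0$. The boundary term vanishes because $h>0$ near the centre, and
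\begin{equation}
V(r)=-\int_0^r\exp\left(-\int_s^rh\,\frac{d\tau}\tau\right)f(s)\,\frac{ds}s . \label{int}
\end{equation}
We also note from (\ref{w}) that, with $c=1+\bar y-z$,
\begin{equation}
-2aV=(\bar a-a)\left(ka-\frac c{\bar a}\right)-(y-\bar y). \label{alg}
\end{equation}

\emph{Adding a layer.} Suppose the reference solution is smooth on $[0,R]$, and let $a_R$ be any number with
\begin{equation}
0<a_R<\bar a_R,\qquad \varphi(a_R)<\bar w_R . \label{open}
\end{equation}
We construct a star with exactly this surface value. On $[0,R-\epsilon]$ we keep the reference solution. On $[R-\epsilon,R]$ we set
\begin{equation}
a=\bar a-\sigma D,\qquad y=(1-\sigma)\bar y+kD^2\sigma(1-\sigma), \label{layer}
\end{equation}
where $\sigma=(r-R+\epsilon)/\epsilon$ and $D=\bar a_R-a_R$. Both functions are continuous, $y(R)=0$, and $p_r\ge(1-\sigma)\bar p_r$.

Equation (\ref{alg}) gives $V=-\sigma\eta/(2a)$, where
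\[
\eta(r)=\bar y+D\left[k(\bar a-D)-c/\bar a\right]
\]
does not depend on $\epsilon$, and $\eta_R=2a_R[\bar w_R-\varphi(a_R)]>0$. From (\ref{E1}), (\ref{key}) and (\ref{f}) we get, uniformly in the layer,
\begin{equation}
x=\frac{2raD}\epsilon+O(1),\qquad \delta=\frac{r\eta\bar a}{\epsilon a}+O(1).
\end{equation}
For small $\epsilon$ the layer therefore has $a>0$, $\rho>\Bg$ and $\delta>0$. So \emph{if the reference solution obeys (\ref{class}), every $a_R$ in (\ref{open}) belongs to an admissible star}. This star has $p_r\ge0$ if $\bar p_r\ge0$.

Moreover, $2q=\Omega x-\delta+O(1)$ gives
\begin{equation}
\frac{p_t}\rho=\frac\Omega2-\frac{\eta\bar a}{4a^2D}+O(\epsilon),\qquad \frac{p_r}{\rho}=O(\epsilon). \label{ratio}
\end{equation}
Let $\Omega\le2$, and let $a_R$ be close to a root of $\varphi=\bar w_R$ lying in $(0,\bar a_R)$. Then $\eta_R$ is small, so the layer has $p_t>0$ and obeys the dominant energy condition.

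\subsection{Mass-Radius Relation}

\emph{The exact region.} We first take as reference the empty bag, $\bar\rho=-\bar p_r=-\bar p_t=\Bg$. This is de Sitter space, with
\begin{equation}
\bar a=b,\quad \bar y=z-\zeta,\quad c=1-\zeta,\quad \bar w=nb-\frac\zeta{3b}. \label{dS}
\end{equation}
Substitution gives
\begin{equation}
E=\frac{2\zeta}3\left(2-\Omega+\frac\zeta{3b^2}\right). \label{EdS}
\end{equation}

Consider an admissible star with $\Omega\le2$, so that $E\ge0$. From $\rho\ge\Bg$ we have $0<a\le b$ on $[0,R]$. All three terms of $f$ are then non-negative, and (\ref{int}) gives $V\le0$.

If $V_R=0$, then $f$ vanishes, so $a\equiv b$, $V\equiv0$ and $y\equiv\bar y$. The condition $y(R)=0$ would force $\Bg=0$ and hence $M=0$. Therefore $V_R<0$. By (\ref{alg}) this is inequality (\ref{region}) below, which also excludes $a_R=b_R$.

Conversely, (\ref{region}) together with $0<a_R<b_R$ is just (\ref{open}), so the layer construction supplies a star. We have proved the following.

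\medskip\noindent\textbf{Result 1.} \emph{Let $0<\Omega\le2$, and define $a_R$ by (\ref{match}). An admissible star of mass $M$ and radius $R$ exists if and only if $0<a_R<b_R$ and}
\begin{equation}
8\pi\Bg R^2<(b_R-a_R)\left[(1+2\Omega)a_R-\frac{1-\zeta_R}{b_R}\right]. \label{region}
\end{equation}

The proof of necessity did not use $p_r\ge-\Bg$. For $\Bg=0$ and $\Lambda R^2<1$ the region is
\begin{equation}
0<\frac{2M}R<1-\frac{\Lambda R^2}3-\frac{(1-\Lambda R^2)^2}{(1+2\Omega)^2(1-\Lambda R^2/3)}. \label{B0}
\end{equation}
By (\ref{ratio}), the upper limit stays sharp when $p_t\ge0$ and the dominant energy condition are also required. For $\Bg=0$ and $1\le\Lambda R^2<3$, every $M>0$ with $a_R>0$ occurs.

At $\Omega=1$, (\ref{B0}) becomes (\ref{main}). In our variables, (\ref{AB}) is the lower limit on $a_R$ that follows from $w_R\le2$. We have instead
\[
w_R<\frac{2-z_R}{\sqrt{1-z_R/3}}<2\qquad(0<z_R<1),
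\]
so the improvement is strict on this whole interval. For small $z_R$ the limit (\ref{main}) is $4/9-2z_R/27+O(z_R^2)$, whereas (\ref{AB}) has no term of first order.

\emph{Stars near the limit.} The same identity shows that only thin shells approach equality in (\ref{region}). Let $\zeta_R<1$. Since $V\le0$ and $y\ge\bar y$, (\ref{alg}) gives at each radius either $a=b$ or $ka\ge(1-\zeta)/b$. In both cases $a\ge(1-\zeta_R)/k$. As $w\le\bar w\le n$, we get $h\le N$, where $N=2nk/(1-\zeta_R)$.

The quark mass $\mu=m-4\pi\Bg r^3/3$ is non-decreasing, and $b-a=2\mu/[r(a+b)]\ge\mu/R$. Keeping only the square in (\ref{f}), we find from (\ref{int}) that
\begin{equation}
\frac{\mu(r)^2}{R^2}\le\frac{2N\,[\bar w_R-\varphi(a_R)]}{nk\,[1-(r/R)^N]},\qquad r<R .
\end{equation}
As equality is approached at fixed $R$, the quark mass inside any smaller sphere tends to zero. The limit is a de Sitter core bounded by a shell, as in thin-shell gravastars \cite{VW}.

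\emph{The range of $\Omega$.} Result 1 fails for every $\Omega>2$. Take $\Bg=0$, $\Lambda>0$ and a constant density $\rho_0$ with
\[
0<2\pi nk\rho_0<(\Omega-2)\Lambda .
\]
Put $L^{-2}=(8\pi\rho_0+\Lambda)/3$ and $r=L\sin\xi$. Take $a=\cos\xi$ and $e^{\nu/2}=\sin(\omega\xi)/\sin\xi$, with $\omega^2=1+(\Lambda-4\pi n\rho_0)L^2$. The static field equation
\[
\nabla^2e^{\nu/2}=\left[4\pi(\rho+p_r+2p_t)-\Lambda\right]e^{\nu/2}
\]
shows that this smooth core has $p_r+2p_t=\Omega\rho_0$. Its central pressure is $\Omega\rho_0/3>0$. Comparing it with (\ref{dS}) gives
\[
f=\frac{4\pi\rho_0}9\left[2\pi nk\rho_0-(\Omega-2)\Lambda\right]r^4+O(r^6).
\]
For small $R$ we thus have $f<0$ and $p_r>0$ on $(0,R]$. By (\ref{int}), the core has $w_R>\bar w_R=\varphi(a_*)$, where $a_*=(1-z_R)/(kb_R)$ is close to $1/k$.

We now use this core as the reference in the layer construction, with $a_R$ slightly below $a_*$. The resulting admissible star violates (\ref{B0}).

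\emph{Strange stars.} Let $\Omega=1$, $\Bg>0$ and $\Lambda=0$. Then (\ref{region}) reads
\begin{equation}
\frac{3a_R^2+1}{2a_R}<\frac{2-\beta}{\sqrt{1-\beta/3}}=3b_R-\frac1{b_R}. \label{strange}
\end{equation}
The left side has its minimum $\sqrt3$ at $a_R=1/\sqrt3$. Hence a star of radius $R$ exists exactly when $\beta<2$ and $\beta^2-3\beta+1>0$, that is, when $\beta<(3-\sqrt5)/2$.

To bound the mass, put $\chi=2M/R=1-a_R^2$. The left side of (\ref{strange}) is convex in $\chi$, with slope $(1-3a_R^2)/(4a_R^3)$. The right side is concave in $\beta$, with slope $-(3b_R^2+1)/(6b_R^3)$. We may therefore replace both sides by their tangents.

At $a_R=0.484$ and $b_R=0.9407$ the two sides equal $1.759058$ and $1.759062$ to six decimals. The tangents there give, after rounding in the safe direction,
\[
0.65538\,\chi+0.73173\,\beta<0.75450 .
\]
By the inequality of arithmetic and geometric means,
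\[
8\pi\Bg M^2=\frac{\beta\chi^2}4<\frac{0.75450^3}{27\,(0.65538)^2(0.73173)}<0.225^2 .
\]
The point of tangency itself satisfies (\ref{strange}) and has $\beta\chi^2/4>0.2249^2$.

\medskip\noindent\textbf{Result 2.} \emph{Over all admissible stars with $\Omega=1$, $\Lambda=0$ and a given $\Bg>0$,}
\begin{gather}
\sup R=\frac{\sqrt5-1}{2\sqrt{8\pi\Bg}},\\
0.2249<\sqrt{8\pi\Bg}\,\sup M<0.2250 .
\end{gather}

For $\Bg=60$ MeV\,fm$^{-3}$ these limits are about $13.8$ km and $3.41M_\odot$. The isotropic maximum mass for massless quarks is about $1.96M_\odot$ \cite{Witten,Haensel}. For $0<\Lambda R^2<1$ the minimum of $\varphi$ is $\sqrt{3(1-z_R)}$, and the same argument gives the necessary condition $\beta(3-\zeta_R)<1$.

\emph{Non-negative radial pressure.} The stars constructed above have $p_r=-\Bg$ in the core. One may prefer to require $p_r\ge0$, and this case can be solved too. Let $\Omega=1$ and $0\le\Lambda<16\pi\Bg$.

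As reference we take the solution with $\bar p_r\equiv0$ and $\bar\delta=0$, which is of Florides type \cite{Florides}. Equations (\ref{E2}) and (\ref{E3}) give $\bar u=(\bar m/r-z/3)/\bar a^2$ and $2\bar p_t=\bar u\bar\rho$. So $\bar\rho=4\Bg/(1-\bar u)$, or
\begin{equation}
\bar m'=16\pi\Bg r^2\,\frac{1-2\bar m/r-\Lambda r^2/3}{1-3\bar m/r},\qquad \bar m=O(r^3). \label{core}
\end{equation}
The integrated equation is a contraction for $\bar m/r^3$ near the centre, so it has a unique solution.

At the centre $\bar m/r^3=16\pi\Bg/3>\Lambda/3$. As long as $\bar m/r^3>\Lambda/3$ and $3\bar m<r$, we have $0<\bar u<1$ and $\bar\rho\ge4\Bg$, which keeps $\bar m/r^3\ge16\pi\Bg/3$. The increasing function $\bar m$ therefore continues up to a first radius $R_*$ at which $3\bar m=r$. This radius obeys $16\pi\Bg R_*^2\le1$, so $z<1$ on $[0,R_*]$. At $R_*$ we have $3\bar a^2=1-z>0$, and $\bar\rho$ diverges.

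For this reference $\bar w=\varphi(\bar a)$, and
\[
E=\frac{(1-z-\bar a^2)^2}{2\bar a^2}+2(1-\bar a^2)+4(\zeta-z)\ge0 .
\]
Consider an admissible star with $p_r\ge0$, at radii below $R_*$. The function $\varphi$ is convex in $a$, with slope $1-\bar u>0$ at $\bar a$. So (\ref{w}) gives
\begin{equation}
V\ge\varphi(a)-\varphi(\bar a)\ge(1-\bar u)(a-\bar a). \label{convex}
\end{equation}
Using this in the last term of (\ref{f}), we obtain
\[
\dot V+\left[h-\frac E{2a\bar a(1-\bar u)}\right]V\le0 .
\]
The bracket tends to $1$ at the centre, so the argument for (\ref{int}) gives $V\le0$. Then $a\le\bar a$ by (\ref{convex}), and every term of $f$ is non-negative. Consequently $V(r)=0$ only if $a\equiv\bar a$ on $[0,r]$. By continuity this holds at $r=R_*$ as well.

At $R_*$ the value $\bar w$ is the minimum of $\varphi$. If $R\ge R_*$, we would have $V(R_*)=0$ and $\rho=\bar\rho$, which is unbounded. Hence $R<R_*$.

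At the surface, either $a_R=\bar a_R$ or $\varphi(a_R)<\varphi(\bar a_R)$. The first case is realized by the reference solution cut at $R$. In the second, $a_R$ lies between the two roots $(1-z_R)/(3\bar a_R)$ and $\bar a_R$, and the layer construction applies.

\medskip\noindent\textbf{Result 3.} \emph{Let $\Omega=1$ and $0\le\Lambda<16\pi\Bg$. Let $\bar a^2=1-2\bar m/r-\Lambda r^2/3$, with $\bar m$ given by (\ref{core}). An admissible star with $p_r\ge0$, mass $M$ and radius $R$ exists if and only if}
\begin{equation}
R<R_*,\qquad \frac{1-\Lambda R^2}{3\bar a_R}<a_R\le\bar a_R .
\end{equation}

\subsection{Stability}

We now return to the model of \cite{Kalam}, in which $\lambda=Ar^2$ and $\nu=Br^2+C$. Write $X=Ar^2$, $\alpha=AR^2>0$ and $\kappa=B/A$. The matching conditions give
\begin{equation}
\alpha=-\ln a_R^2,\qquad \kappa=\frac{e^\alpha}\alpha\left(\frac MR-\frac{\Lambda R^2}3\right). \label{KBmatch}
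\end{equation}
Let $v_{sr}^2=dp_r/d\rho$ and $v_{st}^2=dp_t/d\rho$. The causality and cracking criteria \cite{Herrera,Abreu} used in \cite{Kalam} amount to
\begin{equation}
0\le v_{st}^2\le v_{sr}^2\le1 . \label{crack}
\end{equation}

Define
\[
g(X)=\frac{e^X-1-X}{X^2},\qquad S(X)=\kappa(\kappa-1)(X-1).
\]
The power series of $g$ shows that it is increasing and convex, with $g(0)=1/2$. The field equations give
\begin{gather}
8\pi\frac{d\rho}{dX}=-Ae^{-X}(2+g),\\
8\pi(\rho+p_r)=2A(1+\kappa)e^{-X},\\
8\pi\Delta=AXe^{-X}\left[\kappa(\kappa-1)+g\right],\\
v_{sr}^2=\frac{2\kappa-g}{2+g},\qquad v_{st}^2=\frac{2\kappa-1+S}{2+g}.
\end{gather}
Thus $\rho$ always decreases outwards, and $\Delta\ge0$ because $\kappa(\kappa-1)\ge-1/4$.

The three parts of (\ref{crack}) can now be decided at the end points.

(a) $v_{sr}^2\le1$ means $\kappa\le1+g$. This is strongest at the centre, where it reads $\kappa\le3/2$.

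(b) $v_{st}^2\ge0$ means $S\ge1-2\kappa$, which is linear in $X$. At the centre it reads $\kappa^2-3\kappa+1\le0$.

(c) $v_{st}^2\le v_{sr}^2$ means $S+g\le1$. The left side is convex and at most $3/4$ at the centre, so only the surface matters.

The energy conditions follow from (\ref{crack}). Indeed, $p_r$ decreases to zero and $\rho-p_t$ is non-increasing, so it suffices to show $\rho>p_t$ at $R$. This is the inequality $\alpha G<2(1+\kappa)$, where by (c)
\[
G=\kappa(\kappa-1)+g(\alpha)\le1+\kappa(\kappa-1)(2-\alpha).
\]
If $\alpha\le2$, then $\kappa(\kappa-1)\le3/4$ gives $\alpha G\le11/4<5-\sqrt5\le2(1+\kappa)$. If $\alpha>2$, then $2\kappa\ge g(\alpha)>1$. Also (c) gives $g(\alpha)\le1+(\alpha-1)/4$. This holds at $1$ and fails at $5/2$, so $\alpha<5/2$ by convexity. Hence $\alpha G<45/16<3<2(1+\kappa)$.

\medskip\noindent\textbf{Result 4.} \emph{The KB star satisfies (\ref{crack}) everywhere if and only if}
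\begin{equation}
\frac{3-\sqrt5}2\le\kappa\le\frac32,\qquad 1-2\kappa\le S(\alpha)\le1-g(\alpha).
\end{equation}
\emph{In that case $\rho>p_t\ge p_r\ge0$, so the null, weak, strong and dominant energy conditions hold.}
\medskip

Table \ref{tab} shows that all three stars of \cite{Kalam} pass. They also belong to the class for which (\ref{main}) holds. To see this, let $T=\rho-p_r-2p_t$, so that
\[
8\pi\,dT/dX=-2Ae^{-X}(2-3\kappa+g-S).
\]
For $0<\kappa\le1$ the bracket increases, so $T$ is smallest at an end point. The end values of $8\pi T$ are $6A(1-\kappa)-4\Lambda$ and $2Ae^{-\alpha}(1+\kappa-\alpha G)$. Both are positive for the three stars.

\begin{table*}
\caption{The quantities in Result 4 and the surface redshift, for the values of $M/R$, $R$ and $\Lambda=0.00018$ km$^{-2}$ used in \cite{Kalam}. All entries follow from (\ref{KBmatch}). For SAX J1808.4-3658 this gives $A=0.0184$ km$^{-2}$ instead of the $0.0138$ km$^{-2}$ printed there. For Her X-1 it gives $Z_s=0.23$ instead of $0.022$.}\label{tab}
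\begin{tabular}{lcccccccc}
\hline
Star & $M/R$ & $R$ (km) & $\alpha$ & $\kappa$ & $1-2\kappa$ & $S(\alpha)$ & $1-g(\alpha)$ & $Z_s$\\ \hline
Her X-1 & 0.168 & 7.7 & 0.415 & 0.600 & $-0.200$ & 0.140 & 0.423 & 0.23\\
SAX J1808.4-3658 & 0.299 & 7.07 & 0.919 & 0.807 & $-0.615$ & 0.013 & 0.304 & 0.58\\
4U 1820-30 & 0.332 & 10.0 & 1.109 & 0.891 & $-0.782$ & $-0.011$ & 0.250 & 0.74\\
\hline
\end{tabular}
\end{table*}

\subsection{Surface redshift}

As in \cite{Kalam}, we define the surface redshift by $1+Z_s=1/a_R$. Let $\Omega\le2$ and $\Lambda R^2<1$. By Result 1, $a_R$ exceeds the smaller root of $\varphi=\bar w_R$, with $\bar w$ given by (\ref{dS}). Hence every admissible star obeys
\begin{equation}
1+Z_s<\frac{\bar w_R+\sqrt{\bar w_R^2-k(1-\Lambda R^2)}}{1-\Lambda R^2}.
\end{equation}
This is sharp at each radius at which admissible stars exist. For $\Bg=0$ it becomes
\begin{equation}
1+Z_s<(1+2\Omega)\,\frac{\sqrt{1-\Lambda R^2/3}}{1-\Lambda R^2}.
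\end{equation}

Finally, we drop (\ref{class}) and assume only $p_t\le\rho$, which is part of the dominant energy condition. We use (\ref{w}) and (\ref{w1}) with $\Omega=2$, and put $\hat w=\sqrt{10}\,(1-z/4)$ and $U=w-\hat w$. Completing the square gives
\begin{multline}
2a\dot U+2(w+\hat w-6a)U\\
=-\tfrac12\left(2\sqrt{10}\,a-6+z\right)^2-\tfrac34z^2-2(x-q).
\end{multline}
The right side is non-positive, and $U\to3-\sqrt{10}<0$ at the centre. An integrating factor shows that $U$ stays negative up to the surface.

\medskip\noindent\textbf{Result 5.} \emph{Every star with $p_t\le\rho$ satisfies}
\begin{equation}
\frac5{1+Z_s}+(1-\Lambda R^2)(1+Z_s)<2\sqrt{10}\left(1-\frac{\Lambda R^2}4\right).
\end{equation}

At $\Lambda=0$ this is the sharp bound of \cite{KS}. Wright \cite{Wright} obtained the constant $2\sqrt{10}$ on the right for $0\le\Lambda R^2\le1$, so Result 5 is stronger whenever $\Lambda>0$. We do not claim that it is sharp in that case.

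\section{Discussion}

We have replaced the case-by-case tests of \cite{Kalam} by exact statements. Result 4 decides when a KB star with a cosmological constant is acceptable. Results 1 and 3 need no ansatz and give both necessary and sufficient conditions on the mass and radius.

Result 1 also explains why thin shells fail to saturate (\ref{AB}). They remain the extremal configurations for $\Lambda>0$, and the inequality (\ref{AB}) is not optimal. The cosmological constant does have one qualitative effect. For $\Lambda=\Bg=0$ an empty shell is extremal for every $\Omega$ \cite{Andreasson}. For small positive $\Lambda R^2$ and $\Omega>2$, a shell with a dilute core does better.

For strange stars, the bag constant acts as an interior cosmological constant and limits both the radius and the mass, however anisotropic the quark gas is.

Sharpness is meant among solutions of Einstein's equations that obey the stated inequalities. We have not shown that the stars near the limits are dynamically stable or that they solve a kinetic equation, and such requirements may lower the limits. The sharp bounds for $\Omega>2$ with $\Lambda>0$, and for charged stars with $\Lambda>0$, are left for future work.

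\end{document}
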